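\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\GW}{\mathbf{GW}}
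\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Integral GW theory of GKM spaces]{Integral Gromov--Witten theory of GKM spaces and of general torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes and Muratore proved that the graph of a GKM space determines its rational equivariant Gromov--Witten invariants. We show that the graph of a projective GKM space determines the moduli spaces of stable maps themselves, up to equivariant bordism of stably complex derived orbifolds. This holds in every genus, with insertions in equivariant complex cobordism, and with no integer or Euler class inverted. We also remove the GKM condition from this integral statement. If the fixed points are isolated, the bordism classes are determined by the tangent weights and the equivariant $K$-ring. For an arbitrary torus action, they are determined by the fixed locus, its normal bundle, and the equivariant homotopy type relative to the fixed locus.
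\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ with an action of a torus $T$ is a \emph{GKM space} if it has finitely many fixed points and finitely many one-dimensional orbits. These form a graph labelled by tangent weights, from which the equivariant cohomology can be read off \cite{GKM}. Liu and Sheshmani \cite{LS} expressed the equivariant Gromov--Witten invariants of $X$ through this graph and the connection that $X$ induces on it, and Hirschi \cite{Hir} did the same for Hamiltonian GKM spaces. Holmes and Muratore \cite[Theorem~1.1]{HM} then showed that the graph alone suffices.

These results concern the rational virtual class. A moduli space of stable maps has a finer invariant, its bordism class as a stably complex derived orbifold \cite{Par}. The integer counts of Bai and Xu \cite{BX}, the $K$-theoretic and Morava $K$-theoretic counts of Abouzaid, McLean and Smith \cite{AMS}, and the complex bordism classes of Abouzaid and Bai \cite{AB} are all obtained from such a derived orbifold. The usual localization formula does not compute the bordism class, because it divides by Euler classes and by orders of automorphism groups.

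In this paper we determine the bordism class itself, and we do so without the GKM condition. For classes $\gamma_i\in MU_T^{2*}(X)$ in equivariant complex cobordism, write
\[
\GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n)
\]
for the $T$-equivariant bordism class of $\Mbar_{g,n}(X,\beta)$ cut down by the $\gamma_i$. It is taken together with the cotangent lines and the map to $\Mbar_{g,n}$ (Definition~\ref{def:GW}). Our main results are the following.

\begin{thm}[Theorem~\ref{thm:GKM}]\label{thm:A}
The GKM graph of a projective GKM space $X$ determines the ring $MU_T^*(X)$ and all the classes $\GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n)$.
\end{thm}

Passing to rational virtual classes gives back the theorem of Holmes and Muratore for projective spaces. When the invariant curves move in families there is no graph, and its role is taken by the equivariant $K$-ring.

\begin{thm}[Theorem~\ref{thm:K}]\label{thm:B}
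Let $X$ be a smooth projective $T$-variety with isolated fixed points. The tangent weights at the fixed points and the subring $K_T(X)\subset K_T(X^T)$ determine $MU_T^*(X)$ and all the classes $\GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n)$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:homotopy}]\label{thm:C}
Let $\phi\colon X'\to X$ be a continuous map of smooth projective $T$-varieties which is equivariant for the compact torus. Suppose that $\phi$ restricts to an algebraic isomorphism of the fixed loci, under which their equivariant normal bundles are isomorphic. Then, for all $g,n,\beta$ and $\gamma_i$,
\[
\GW^{X',\beta}_{g,n}(\phi^*\gamma_1,\dots,\phi^*\gamma_n)=\GW^{X,\phi_*\beta}_{g,n}(\gamma_1,\dots,\gamma_n).
\]
\end{thm}

Virtual localization in generalized cohomology theories was proved by Kiem and Park \cite{KP} for algebraic theories, and by Yan \cite{Yan} for Morava $K$-theory and related theories. Both formulas divide by Euler classes. Ours (Proposition~\ref{prop:loc}) instead adapts a geometric argument of Conner and Floyd \cite{CF}, in the orbifold form used by Guillemin, Ginzburg and Karshon \cite{GGK}.

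For general torus actions, Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM} and Fan and Lee \cite{FL} described the fixed stable maps in terms of moduli spaces of chains of orbits. Our key step is a recursion for the bordism classes of these spaces, whose input is purely topological (Theorem~\ref{thm:recursion}). It uses the Seidel space, as do the shift operators of quantum cohomology; see \cite{Iri} and references therein. The assertions about the ring $MU_T^*(X)$ are essentially classical \cite{tD74,Hat,HHH}.

We construct $\GW$ from the algebraic obstruction theory, and we do not compare it with the symplectic construction used in \cite{AB,AMS}. For Hamiltonian GKM spaces we obtain only a conditional statement (Section~\ref{sec:ham}), and we do not treat non-compact spaces.

Section~\ref{sec:bordism} introduces the bordism groups and proves the localization formula. Section~\ref{sec:GW} defines $\GW$ and writes it as a sum over graphs. Section~\ref{sec:chains} contains the recursion and the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:app} deduces Theorem~\ref{thm:A} and discusses consequences and examples.

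\section{Derived orbifold bordism}\label{sec:bordism}

Throughout, $T$ is a complex algebraic torus. In topological contexts we replace a torus by its maximal compact subgroup without changing notation. All bundles, sections and maps are equivariant.

An orbifold with $T$-action is a stack $[U/G]$, where a compact Lie group $G$ acts on a manifold $U$ with finite stabilizers and commutes with $T$. A point is \emph{fixed} by a subtorus if the vector fields of that subtorus vanish there. Over the fixed locus, a bundle splits according to its weights, which may be fractional. The part of weight zero is called \emph{fixed} and the rest \emph{moving}.

\subsection{Charts}

\begin{defn}
A \emph{$T$-chart} $\cK=(\cU,E,s)$ consists of an orbifold $\cU$ with $T$-action, a real vector bundle $E$, a continuous section $s$ with compact zero set, and a stable complex structure. The latter is an isomorphism
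\[
T_\cU\oplus Q\oplus W\cong E\oplus P\oplus W
\]
with $P,Q$ complex and $W$ real, up to homotopy and stabilization. We put $\tau_\cK=[P]-[Q]$. A chart may carry \emph{decorations}: an invariant map to a given orbifold, and a finite list of complex line bundles and $K$-theory classes.

Two decorated charts are \emph{bordant} if they are related by isomorphisms and the following moves:
\begin{enumerate}
\item replacing $\cU$ by an open neighbourhood of $s^{-1}(0)$;
\item replacing $\cU$ by the total space of a real vector bundle $W$, and $(E,s)$ by $(E\oplus W,(s,w))$, where $w$ is the tautological section;
\item a homotopy of $s$ and of the decorations, with compact zero set in $\cU\times[0,1]$.
\end{enumerate}
\end{defn}

Bordism classes form an abelian group under disjoint union. Inverses come from the homotopy $(s,x^2-c)$, $-1\le c\le1$, on $\cU\times\R$. After forgetting $T$, bordant charts have the same class in the groups of \cite{Par,AB}.

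Decorations given on the zero set extend to a neighbourhood of it, uniquely up to moves, so we only specify them there. A homotopy defined on an open subset of $\cU\times[0,1]$, with compact zero set, becomes a sequence of moves after subdividing the interval.

\subsection{Insertions}

Let $X$ be a closed $T$-manifold, and let $MU_T^*$ be tom Dieck's equivariant complex cobordism \cite{tD70}. A class $\gamma\in MU_T^{2*}(X)$ is represented by a map from $X_+\wedge S^V$ to the Thom space of a complex vector bundle, where $V$ is a complex representation. Removing the preimage of the base point gives an open set $O\subset X\times V$, a complex bundle $E_\gamma$ on $O$, and a section $s_\gamma$ with compact zero set. For a chart $\cK$ with a map $f\colon\cU\to X$, we put
\[
\cK\cap\gamma:=\bigl((f\times\mathrm{id}_V)^{-1}(O),\;E\oplus E_\gamma,\;(s,s_\gamma)\bigr).
\]
Changing the representative of $\gamma$ changes this chart by moves. The fibre product of two charts over a compact complex manifold is their product capped with the class $[\Delta]$ of the diagonal.

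\begin{rem}[Substitution]\label{rem:subst}
Products, caps, finite quotients, and passage to the fixed chart $\cK^{T'}=(\cU^{T'},E^\fix,s)$ of a subtorus $T'$ all take moves to moves. This remains true when a finite group permutes equal factors of a product, since a move can be performed in all these factors at once. For instance, the class of $[\cK^m/S_m]$ depends only on the class of $\cK$.
\end{rem}

\subsection{Localization formula}

Let $\widehat T=T\times\C^\times$. We write $S$ for the circle in the second factor and $z$ for its standard character.

\begin{defn}
Let $\cK$ be a $\widehat T$-chart with a $K$-theory class $\nu$. Over $\cU^S$, write the $S$-moving part of $\tau_\cK+\nu$ as $[P]-[Q]$, where $P$ and $Q$ have no $S$-fixed part. The \emph{residue} $\Res(\cK,\nu)$ is the class of the $T$-chart
\[
\bigl([(P\setminus0)/S],\;E^\fix\oplus Q\oplus\R,\;(s,0,|v|^2-1)\bigr),\qquad v\in P.
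\]
Its stable complex structure comes from those of $\cK^S$, $P$, $Q$ and from $\R\oplus\mathrm{Lie}(S)=\C$. Decorations of $\cK$ descend to it.
\end{defn}

The construction also makes sense for real $P,Q$ with a stable complex structure on their difference. Adding a real bundle $W$ without $S$-fixed part to both does not change the class. Indeed, the zero section of $W$ is homotopic to the tautological one, and move~(2) then applies. So the residue is well defined, and it depends only on the bordism class of $\cK$ decorated by $\nu$.

We record two consequences of the definition. If $S$ acts trivially on $\cK$ and on a line bundle $L$, then
\begin{equation}\label{eq:line}
\Res(\cK,Lz)=[\cK],\quad\text{and the line bundle $z^{-1}$ descends to $L$.}
\end{equation}
If $\cK$ maps to a closed manifold $Y$ and $\gamma\in MU_{\widehat T}^{2*}(Y)$, then
\begin{equation}\label{eq:restrict}
\Res(\cK\cap\gamma,\nu)=\Res\bigl(\cK^S\cap\gamma|_{Y^S},\;\tau_\cK^\mov+\nu\bigr),
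\end{equation}
because the two sides involve the same fixed chart and the same moving class.

\begin{prop}\label{prop:loc}
For every decorated $\widehat T$-chart $\cK$ we have
\[
\Res(\cK,0)=0\qquad\text{and}\qquad\Res(\cK,z)=[\cK]
\]
as bordism classes of decorated $T$-charts.
\end{prop}

\begin{proof}
Let $\rho\ge0$ be an invariant function on $\cU$ which vanishes exactly on $\cU^S$ and equals $|v|^2$ in a tubular neighbourhood with normal coordinate $v$. For $\epsilon>0$ consider the chart
\[
\mathcal L_\epsilon=\bigl([(\cU\setminus\cU^S)/S],\;E\oplus\R,\;(s,\rho-\epsilon)\bigr).
\]
Choose a relatively compact invariant open neighbourhood $O$ of $s^{-1}(0)\cap\cU^S$ in $\cU^S$. On the tube over $\overline O$, identify $E$ with the pullback of $E^\fix\oplus E^\mov$.

For small $\epsilon$, all zeros of $\mathcal L_\epsilon$ lie over $O$, and $s(x,v)\neq0$ whenever $x\in\partial O$ and $|v|^2\le\epsilon$. Hence the homotopy $(s(x,cv),|v|^2-\epsilon)$, $0\le c\le1$, has compact zero set over $O$. Since $s(x,0)$ lies in $E^\fix$, we get $[\mathcal L_\epsilon]=\Res(\cK,0)$. Increasing $\epsilon$ is a homotopy which eventually empties the zero set. This proves the first formula.

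Now apply the same description to $\cU\times\C$, where $\widehat T$ acts on the coordinate $w\in\C$ through $z$. It shows that $\Res(\cK,z)$ is represented by the section $(s,c\rho+|w|^2-\epsilon)$ with $c=1$. For $0\le c\le1$ the zeros form a compact set which avoids the fixed locus. At $c=0$ they lie in $[(\cU\times\C^\times)/S]=\cU\times\R_{>0}$, and the chart is obtained from $\cK$ by moves (1) and~(2).
\end{proof}

\section{Gromov--Witten invariants in bordism}\label{sec:GW}

\subsection{Virtual bordism classes}

Let $\cM$ be a proper Deligne--Mumford stack with $T$-action, and let $\tau$ be a class in its topological equivariant $K$-theory. An \emph{ambient space} is a complex orbifold $\cA$, with a holomorphic action of the compact torus, which contains $\cM$ as a closed invariant analytic substack. We require that $\cA$ carry a holomorphic vector bundle on which the isotropy groups act faithfully.

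\begin{defn}
A \emph{presentation} of $(\cM,\tau)$ is a chart $(\cA,E,s)$, where $\cA$ is an ambient space and $E$ is a complex bundle with $[T_\cA]-[E]=\tau$ on $\cM$. We require that locally
\begin{equation}\label{eq:generate}
s=\sum f_ia_i\qquad\text{and}\qquad|s|\ge c|f|,
\end{equation}
where $f=(f_1,\dots,f_k)$ generates the ideal $I$ of $\cM$, the $a_i$ are continuous sections of $E$, and $c>0$.
\end{defn}

For example, \eqref{eq:generate} holds for any holomorphic section with zero scheme $\cM$.

\begin{lem}\label{lem:exist}
Let $X$ be a smooth projective $T$-variety. Then $\cM=\Mbar_{g,n}(X,\beta)$, with its virtual tangent class $T^\vir$, has a presentation.
\end{lem}

\begin{proof}
By \cite[\S1 and Appendix~A]{GP}, $\cM$ embeds equivariantly in a smooth quotient stack $\cA$ and has enough equivariant vector bundles. Its obstruction theory is given by a map of complexes
\[
[\cF^{-1}\to\cF^0]\longrightarrow[I/I^2\to\Omega_\cA|_\cM]
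\]
with $\cF^i$ locally free, such that $\cF^{-1}\to\cF^0\oplus I/I^2\to\Omega_\cA|_\cM\to0$ is exact. After adding an acyclic complex, $\varphi\colon\cF^{-1}\to I/I^2$ is onto. Then $\cF^0\to\Omega_\cA|_\cM$ is onto, and we call its kernel $J$.

Choose a continuous projection $\cF^0\to J$, and let $E^\vee$ be the kernel of the composite $\cF^{-1}\to J$. By exactness, $J$ lifts locally to a holomorphic subbundle of $\cF^{-1}$ on which $\varphi$ vanishes. This subbundle is complementary to $E^\vee$. So $E$ is a vector bundle, and $[T_\cA]-[E]=T^\vir$.

Extend the surjection $(\cF^{-1})^\vee\to E$ continuously to a neighbourhood of $\cM$. Locally, $\varphi$ lifts to a section of $(\cF^{-1})^\vee$ whose components generate $I$ and whose components along $J$ lie in $I^2$. Its image in $E$ satisfies \eqref{eq:generate}. Two such lifts differ by $o(|f|)$ along $\cM$, and an error of this size preserves \eqref{eq:generate} near $\cM$. We may therefore patch the lifts by a partition of unity and average over $T$.
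\end{proof}

Siebert \cite{Sie} showed that the virtual class depends on the obstruction theory only through its $K$-theory class. We need the following integral version of this fact. For virtual classes of schemes in cobordism, see \cite{She}.

\begin{prop}\label{prop:unique}
Any two presentations of $(\cM,\tau)$ are bordant, compatibly with any decorations given on $\cM$.
\end{prop}

\begin{proof}
\emph{Step 1: enlarging the ambient space.} Let $(\cA,E,s)$ be a presentation. Let $p\colon\cA''\to\cA$ be a holomorphic submersion of ambient spaces which is the identity on $\cM$. Locally there are fibre coordinates $y$ in which $\cM$ has ideal $(f,y)$. Patch the vector fields $\sum y_j\partial_{y_j}$ to a smooth invariant section $v$ of the vertical tangent bundle $T_p$. In each chart, $v$ is a smooth combination of $f$ and $y$ with $v=y+O(|f|+|y|^2)$. Thus $(\cA'',p^*E\oplus T_p,(p^*s,v))$ is a presentation near $\cM$.

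Near $\cM$, write $T_p=p^*W$ for a smooth complex bundle $W$. The map $(p,v)\colon\cA''\to W$ is an open embedding near $\cM$, with complex linear derivative along $\cM$. So the new presentation arises from the old one by moves (1) and~(2).

\emph{Step 2: matching the bundles.} Let $(\cA',E',s')$ be a second presentation. Around a point of $\cM$ with isotropy group $G$, the ambient spaces have charts $[A/G]$ and $[A'/G]$. The germs of the orbifolds $[(A\times A')/G]$ along $\cM$ glue to an ambient space with submersions to $\cA$ and $\cA'$. By Step~1, we may assume $\cA=\cA'$.

Now $E\oplus W\cong E'\oplus W$ near $\cM$ for some complex bundle $W$. After enlarging $W$, it is associated with a representation via the frames of the faithful bundle \cite{Seg}, and so it is holomorphic. Passing to its total space, we may assume $E=E'$.

\emph{Step 3: removing the section.} Let $w$ be the coordinate on $\C$, with trivial action. After shrinking $\cA$, canonical principalization \cite{BM} gives a proper equivariant map $\widetilde\cA\to\cA\times\C$ from a complex orbifold. It is an isomorphism away from $\cM\times0$, and it turns $(I,w)$ into the ideal of a compact divisor $D$. Let $\delta$ be the canonical section of $\cO(D)$. By \eqref{eq:generate}, $s/\delta$ is a continuous section of $E(-D)$ which has no common zero with $w/\delta$. Consider the homotopy
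\[
\bigl(\widetilde\cA,\;E(-D)\oplus\C,\;(s/\delta,w-c)\bigr),\qquad0\le c\le1.
\]
Its zero set lies over $\cM\times[0,1]$, so it is compact. At $c=1$ we get $(\cA,E,s)$, up to moves (1) and~(2). At $c=0$, the section $w/\delta$ trivializes $\cO(-D)$ near the zero set, so we get $(\widetilde\cA,E(-D)\oplus\cO(D),(s/\delta,\delta))$. Since $D$ is compact, this is homotopic to
\begin{equation}\label{eq:segre}
\bigl(\widetilde\cA,\;E(-D)\oplus\cO(D),\;(0,\delta)\bigr),
\end{equation}
which does not involve $s$. Decorations are pulled back from $\cA$ throughout.
\end{proof}

\begin{rem}\label{rem:operations}
Restricting \eqref{eq:generate} to $\cA^{T'}$ shows that the fixed chart of a presentation is a presentation of $(\cM^{T'},\tau^\fix)$. Products and finite quotients of presentations are clearly presentations. So are fibre products over a smooth projective variety $F$. Indeed, Step~1 for $\cA\times F\to\cA$ makes the maps to $F$ holomorphic, and the section defining $[\Delta]$ satisfies \eqref{eq:generate} for the diagonal. By Proposition~\ref{prop:unique}, identifying the result of such operations only requires an isomorphism of stacks and an equality in $K$-theory.
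\end{rem}

From now on, a stack with a given virtual tangent class also denotes any of its presentations. Let $X$ be a smooth projective $T$-variety. We take curve classes in $H_2(X;\Q)$ and sum over their integral lifts. If $X^T$ is finite, then $H_2(X;\Z)$ is torsion-free and nothing is lost.

\begin{defn}\label{def:GW}
For $\gamma_1,\dots,\gamma_n\in MU_T^{2*}(X)$, we put
\[
\GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n):=\bigl[\Mbar_{g,n}(X,\beta)\cap(\gamma_1\times\dots\times\gamma_n)\bigr].
\]
The decorations are the $n$ cotangent lines and, if $2g-2+n>0$, the stabilization map to the orbifold $\Mbar_{g,n}$.
\end{defn}

The Euler class of \eqref{eq:segre} pushes forward to the part of $c(E)\cap s(\cM,\cA)$ in the virtual dimension, where $s(\cM,\cA)$ is the Segre class. This is the usual virtual class \cite{Sie}. Hence $\GW$ refines the equivariant descendant invariants.

\subsection{The sum over graphs}

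Write $F=X^T=\bigsqcup_pF_p$ for the fixed locus and its components, and $N$ for its normal bundle.

\begin{defn}
Let $\chi$ be a nonzero rational weight of $T$. A \emph{chain of weight $\chi$} is a $T$-fixed stable map whose domain is a chain of rational curves running from a marked point $x_+$ to a marked point $x_-$, each curve having tangent weight $\chi$ at its initial point. The chains from $F_p$ to $F_q$ form an open and closed substack
\[
\cC^\chi_{pq}\subset\Mbar_{0,2}(X)^T.
\]
We give it the class $(T^\vir)^\fix$. Its decorations are the evaluation map to $F_p\times F_q$, the tangent lines $L_\pm$ at $x_\pm$, and the class $R=R\pi_*f^*T_X$.
\end{defn}

For $D\in H_T^2(X;\Q)$, let $D_p$ be its restriction to a point of $F_p$. The degree of $D$ on a chain is
\begin{equation}\label{eq:degree}
(D_p-D_q)/\chi.
\end{equation}
Taking $D$ ample, we see that $\cC^\chi_{pq}$ is proper and that $\cC^\chi_{pp}$ is empty.

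We recall the structure of $\Mbar_{g,n}(X,\beta)^T$, following \cite{GP,MM,FL}. Over this stack, a finite cover of $T$ acts on the fibres of the universal curve. If the two weights at a node do not add up to zero, then the smoothing parameter has nonzero weight, and the node persists in every family of fixed maps. Cut the curve at these nodes. Each piece is a stable map to $F$ or a chain, since \eqref{eq:degree} excludes closed cycles. Cutting and gluing are inverse to each other in families, so
\[
\Mbar_{g,n}(X,\beta)^T=\bigsqcup_\Gamma[\cM_\Gamma/\Aut\Gamma].
\]
Here $\Gamma$ runs over labelled graphs, and the notation is as follows.
\begin{itemize}
\item An edge $e$ carries a space of chains $\cC_e$. We orient the edges by choosing one weight from each pair $\pm\chi$.
\item A vertex $v$ carries a component $F_v$ and a space $\cM_v$ of stable maps to $F_v$. An end of a chain which is a smooth point, or a cut node between two chains, also counts as a vertex. Its curve is a point and $\cM_v=F_v$.
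\item $\cM_\Gamma$ is the fibre product of the $\cM_v$ and the $\cC_e$, with one diagonal of $F_v$ for each flag $(e,v)$.
\end{itemize}

The normalization sequence shows that $(T^\vir)^\fix$ is the virtual tangent class of this fibre product. It also shows that $T^\vir$ has the same moving part as
\begin{equation}\label{eq:normal}
\nu_\Gamma=\sum_vR\pi_*f_v^*N+\sum_eR_e-\sum_{(e,v)}\ev_{(e,v)}^*N+\sum_{\text{cut nodes}}L\otimes L'-\sum_{\text{free ends}}L.
\end{equation}
Here $L$ and $L'$ are the tangent lines of the branches, and a free end is an unmarked smooth end of a chain. The automorphisms and deformations of the two-pointed domain of a chain have weight zero, so they do not appear. These identities are $\Aut\Gamma$-equivariant.

\begin{prop}\label{prop:graphs}
Let $\widehat T$ act through $(t,z)\mapsto t\sigma(z)$, where $\sigma$ is a cocharacter of $T$ outside finitely many hyperplanes. With $\gamma=\gamma_1\times\dots\times\gamma_n$, we have
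\begin{equation}\label{eq:graphs}
\GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_\Gamma\Res\Bigl(\bigl[(\cM_\Gamma\cap\gamma|_{F^n})/\Aut\Gamma\bigr],\;\nu_\Gamma+z\Bigr).
\end{equation}
For given $\sigma$, the summand of $\Gamma$ depends only on $F$, $N$, the $\gamma_i|_F$, and the decorated bordism classes $[\cC_e]$.
\end{prop}

\begin{proof}
For generic $\sigma$, the groups $S$ and $T$ have the same fixed locus in $X$, and the same fixed chart in a presentation of the moduli space near its zero set. The formula then follows from Proposition~\ref{prop:loc}, \eqref{eq:restrict} and Remark~\ref{rem:operations}. Here we use presentations of the $\cM_v$ which are equivariant under permutations of the markings; the proof of Lemma~\ref{lem:exist} provides these.

The stabilization map contracts the chains, so it factors through $\prod_v\cM_v$. The evaluation maps, the cotangent lines and $\nu_\Gamma$ are built from data on the $\cM_v$ and the decorations of the $\cC_e$. The last assertion now follows from Remark~\ref{rem:subst}.
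\end{proof}

\section{Independence of the geometry of chains}\label{sec:chains}

It remains to determine the classes $[\cC^\chi_{pq}]$. Fix $\chi$ and drop it from the notation. Let $b\ge1$ be the least integer for which $\lambda=b\chi$ is a character, and put
\[
Y=X^{\ker\lambda},\qquad\widetilde T=\{(t,z)\in\widehat T:\lambda(t)=z^b\}.
\]
The group $T/\ker\lambda=\C^\times$ acts on $Y$, and we write this action as $w\cdot y$. The normal bundle of $F_r$ in $Y$ is $N_r^+\oplus N_r^-$. Here $N_r^+$ and $N_r^-$ are the parts of $N$ whose weights are positive and negative integer multiples of $\lambda$, respectively.

By minimality of $b$, the group $\widetilde T$ is connected. So every family of chains of weight $\chi$ is $\widetilde T$-equivariant, with $z$ rotating the domain. In particular it maps to $Y$. The class $(T^\vir)^\fix$ is the $\widetilde T$-invariant part of $T^\vir$, so it is the same for $X$ and for $Y$.

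\subsection{Thom systems}

\begin{defn}
A \emph{Thom system} for $\lambda$ is a total order on the components of $F$, together with classes $\theta_q\in MU^{2*}_{T/\ker\lambda}(Y\times F_q)$ whose restrictions $\theta_{rq}$ to $F_r\times F_q$ satisfy
\[
\theta_{qq}=e(N_q^+)\,[\Delta],\qquad\theta_{rq}=0\quad\text{for }r>q.
\]
\end{defn}

The order is not required to be compatible with the orbits in $Y$.

\begin{lem}\label{lem:thom}
Thom systems exist.
\end{lem}

\begin{proof}
Order the components by a moment map which increases with $|w|$, breaking ties arbitrarily. Let $Y_q$ be the Bia\l ynicki-Birula cell of points $y$ with $\lim_{w\to\infty}w\cdot y\in F_q$. Take an equivariant resolution of the closure in $Y\times F_q$ of the graph of $Y_q\to F_q$, and let $\theta_q$ be its Gysin class. The closure misses $F_r\times F_q$ for $r>q$. Near $F_q\times F_q$ it is smooth, and it meets $F_q\times F_q$ cleanly along the diagonal with excess bundle $N_q^+$.
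\end{proof}

\subsection{A recursion for chains}

The \emph{Seidel space} $\widehat Y\to\PP^1$ is glued from two copies of $Y\times\C$ by
\[
(y,u)\sim(u^{-b}\cdot y,u^{-1}).
\]
It is smooth and projective. Let $\widehat T$ act on the first copy by $(t,z)(y,u)=(\lambda(t)\cdot y,zu)$. Then $\widehat T$ acts on the fibre $Y_0$ through $\lambda(t)$ and on the fibre $Y_\infty$ through $\lambda(t)z^{-b}$.

Extend each character $\kappa$ of $\ker\lambda$ to a character $\tilde\kappa$ of $T$, once and for all. Then $T_X|_Y=\bigoplus V_\kappa\otimes\tilde\kappa$, where the $V_\kappa$ are $T/\ker\lambda$-equivariant. The same gluing extends each $V_\kappa$ to $\widehat Y$, and so it extends $T_X|_{Y_0}$ to a $\widehat T$-equivariant bundle $\widehat V$. Put
\[
c_r=R\Gamma\bigl(\PP^1,\widehat V|_{F_r\times\PP^1}\bigr)-T_X|_{F_r}\in K_{\widehat T}(F_r).
\]
This class depends only on $F_r$ and its normal bundle.

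\begin{thm}\label{thm:recursion}
For any Thom system and any $q\neq p$,
\begin{equation}\label{eq:recursion}
\begin{split}
[\cC_{pq}]={}&-\Res\bigl((F_p\times F_q)\cap\theta_{pq},\;N_p^+\bigr)\\
&-\sum_{r<q}\Res\bigl((\cC_{pr}\times F_q)\cap\theta_{rq},\;N_r^++L_-z\bigr).
\end{split}
\end{equation}
Here $\widehat T$ acts on $\cC_{pr}$ through $T$, and on the $\theta_{rq}$ and $N_r^+$ through $\lambda(t)z^{-b}$. All terms map to $F_p\times F_q$. The decorations $(L_+,L_-,R)$ on the left correspond to
\[
(z,\;z^{-1},\;T_X|_{F_p}+c_p-c_q)\qquad\text{and}\qquad(L_+,\;z^{-1},\;R+c_r-c_q)
\]
on the first term and on the $r$-th summand, respectively.
\end{thm}

\begin{proof}
\emph{Step 1: chains with a free end point.} The fixed locus of $\widetilde T$ in $\widehat Y$ consists of $F\subset Y_0$ and all of $Y_\infty$. Let $\cB$ be the space of chains of weight $z$ for this action which run from $F_p$ to $Y_\infty$. It is proper, and it has a $\widehat T$-equivariant presentation by Lemma~\ref{lem:exist} and Remark~\ref{rem:operations}. Evaluation at $x_-$ is a $\widehat T$-equivariant map $\cB\to Y_\infty$.

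The base $\PP^1$ also has weight $z$, and no component of a chain lies in $Y_\infty$. So a point of $\cB$ is a chain in $Y_0$, possibly empty, followed by a section $u\mapsto(u^b\cdot y,u)$. The circle $S$ acts trivially on $Y_0$, and it preserves the section exactly when $y\in F$.

Since $\widetilde T$ and $\C^\times$ generate $\widehat T$, we have $\cB^S=\cB^{\widehat T}$. On this stack, the node before the section has $\widehat T$-weights $-\chi$ and $z$, so it persists in families. The section is pointwise fixed by $T$, so it lies in $F\times\PP^1$ and is constant. Therefore
\[
\cB^S=F_p\sqcup\bigsqcup_r\cC_{pr}
\]
as stacks with $\widehat T$-action. The component $F_p$ corresponds to the empty chain.

\emph{Step 2: the tangent class.} Let $T_{\widehat Y/\PP^1}$ be the vertical tangent bundle. By the normalization sequence, the virtual tangent class of $\Mbar_{0,2}(\widehat Y)$ restricts on $\cC_{pr}$ to
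\[
T^\vir_{\Mbar_{0,2}(Y)}+\Bigl(R\Gamma\bigl(\PP^1,T_{\widehat Y/\PP^1}|_{F_r\times\PP^1}\bigr)-T_Y|_{F_r}\Bigr)+z+z^{-1}+L_-z.
\]
The class $\tau_\cB$ is its $\widetilde T$-fixed part. The first term contributes $\tau_{\cC_{pr}}$, the terms $z^{\pm1}$ contribute nothing, and $L_-z$ is $\widetilde T$-fixed.

A summand of $T_Y|_{F_r}$ of weight $k\lambda$ has degree $kb$ on $\PP^1$. If $k\ge0$, its sections have weights $k\lambda-jz$ for $0\le j\le kb$. Only $j=kb$ is $\widetilde T$-fixed, and it gives the fibre at $\infty$. If $k<0$, its $H^1$ has weights $k\lambda+jz$ for $0<j<-kb$, none of which is $\widetilde T$-fixed. So the bracket contributes $T_{F_r}+N_r^+-T_{F_r}$, with the action at $Y_\infty$. The empty chain is treated in the same way, and we obtain
\[
\tau_\cB|_{\cC_{pr}}=\tau_{\cC_{pr}}+N_r^++L_-z,\qquad\tau_\cB|_{F_p}=T_{F_p}+N_p^+.
\]
In each formula the first term is $S$-fixed and the others are moving. By Proposition~\ref{prop:unique}, the fixed chart of $\cB$ is bordant to the union of $F_p$ and the $\cC_{pr}$.

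\emph{Step 3: the relation.} Consider the $\widehat T$-chart $\cK=(\cB\times F_q)\cap\theta_q$, formed using $\cB\to Y_\infty$. Decorate it by its map to $F_p\times F_q$ and by
\[
\bigl(L_+,\;z^{-1},\;R\pi_*f^*\widehat V-c_q\bigr).
\]
On the components of $\cB^S$, these restrict to the decorations in the statement. We have $\Res(\cK,0)=0$ by Proposition~\ref{prop:loc}. Expand this identity by \eqref{eq:restrict} and Step~2. The terms with $r>q$ vanish because $\theta_{rq}=0$. In the term $r=q$, the factor $e(N_q^+)$ of $\theta_{qq}$ cancels $N_q^+$ from the moving class, and the factor $[\Delta]$ removes $F_q$. By \eqref{eq:line}, this term is
\[
\Res(\cC_{pq},L_-z)=[\cC_{pq}],
\]
with decorations $(L_+,L_-,R)$. The remaining terms are those of \eqref{eq:recursion}.
\end{proof}

\begin{cor}\label{cor:compare}
Let $X$ and $X'$ be smooth projective $T$-varieties with the same fixed locus $F$ and the same equivariant normal bundle $N$. Assume that
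\begin{enumerate}
\item $H_T^2(X;\Q)$ and $H_T^2(X';\Q)$ have the same image in $H_T^2(F;\Q)$, and
\item for each nonzero character $\lambda$, the two varieties admit Thom systems with the same order and the same restrictions $\theta_{rq}$.
\end{enumerate}
Identify their curve classes by \textup{(1)}. If $\gamma_i|_F=\gamma_i'|_F$ for all $i$, then
\[
\GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n)=\GW^{X',\beta}_{g,n}(\gamma_1',\dots,\gamma_n').
\]
\end{cor}

\begin{proof}
Fix $\chi$ and $p$. By Theorem~\ref{thm:recursion} and induction on $q$, the decorated classes $[\cC^\chi_{pq}]$ agree for $X$ and $X'$. By \eqref{eq:degree} and (1), each graph $\Gamma$ has the same curve class for both. Now apply Proposition~\ref{prop:graphs} with one $\sigma$ which is generic for both varieties, allowing some $\cC_e$ to be empty.
\end{proof}

\begin{thm}\label{thm:homotopy}
Let $\phi\colon X'\to X$ be as in Theorem~\ref{thm:C}. Then $\phi$ induces an isomorphism on $H_2(-;\Q)$, and
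\[
\GW^{X',\beta}_{g,n}(\phi^*\gamma_1,\dots,\phi^*\gamma_n)=\GW^{X,\phi_*\beta}_{g,n}(\gamma_1,\dots,\gamma_n).
\]
\end{thm}

\begin{proof}
The rational equivariant cohomology rings of $X$ and $X'$ embed in $H_T^*(F;\Q)$, so $\phi^*$ is injective. By the Bia\l ynicki-Birula decomposition, their Poincar\'e series depend only on $F$ and $N$. Hence $\phi^*$ is bijective, which gives condition (1) of Corollary~\ref{cor:compare}. The map $\phi$ sends $(X')^{\ker\lambda}$ to $X^{\ker\lambda}$. Pulling back a Thom system of $X$ gives condition~(2).
\end{proof}

\subsection{Isolated fixed points}

When $F$ is finite, the map $\phi$ can be replaced by algebraic data. We use the Boardman map
\[
B\colon MU_G^*(-)\longrightarrow K_G^*(-)[[a_1,a_2,\dots]].
\]
It is natural and multiplicative, and it commutes with restriction to subgroups. It sends the Euler class of a representation to a unit times the $K$-theoretic Euler class. By a theorem of tom Dieck \cite{tD74}, $B$ is injective on each coefficient group $MU_G^k$ if the compact Lie group $G$ is topologically cyclic. The next lemma is a form of the equivariant Hattori--Stong theorem \cite{tD74,Hat}.

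\begin{lem}\label{lem:HS}
Let a torus $G$ act on a smooth projective variety $Z$, possibly disconnected, with finite fixed set $F$. Then $MU_G^*(Z)$ embeds in $MU_G^*(F)$. A homogeneous $\xi\in MU_G^*(F)$ lies in $MU_G^*(Z)$ if and only if all coefficients of $B(\xi)$ lie in $K_G(Z)\subset K_G(F)$.
\end{lem}

\begin{proof}
Since $B$ is injective and $R(G)$ is a domain, the Euler class $e_\mu$ of a nonzero character $\mu$ is not a zero divisor in $MU_G^*$. As in Lemma~\ref{lem:thom}, the cells of a generic one-parameter subgroup give classes $\eta_q\in MU_G^*(Z)$. Their restrictions to $F$ form a triangular matrix, whose diagonal entries are the Euler classes of the normal spaces to the cells. By the filtration of $Z$ by cells, the $\eta_q$ form a basis of $MU_G^*(Z)$, and the $B(\eta_q)$ form a basis of $K_G(Z)[[a]]$. In particular, restriction to $F$ is injective.

The condition on $B(\xi)$ is clearly necessary. Suppose that it holds. Write $e\xi=\sum m_q\eta_q$, where $e$ is a product of classes $e_\mu$. Then $B(e)$ divides each $B(m_q)$. If $B(e_\mu)$ divides $B(m)$, then $B(m)$ restricts to zero on $\ker\mu$. This group is topologically cyclic, so $m$ restricts to zero on it. The Gysin sequence of the circle $G/\ker\mu$ now shows that $e_\mu$ divides $m$. Removing one factor at a time, we find that $e$ divides each $m_q$.
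\end{proof}

\begin{lem}\label{lem:KY}
If $F$ is finite, then the subring $K_T(X)\subset K_T(F)$ determines the subring $K_{T/\ker\lambda}(Y)\subset K_{T/\ker\lambda}(F)$ for every nonzero character $\lambda$.
\end{lem}

\begin{proof}
Write $R(T/\ker\lambda)=\Z[w^{\pm1}]$. The cells of $Y$ give a triangular basis $\eta_q$ of $K_{T/\ker\lambda}(Y)$, which is also a basis of $K_T(Y)$ over $R(T)$. An element $\xi\in K_{T/\ker\lambda}(F)$ equals $\sum h_q\eta_q$, where each $h_q$ is an integral Laurent polynomial divided by a product of factors $1-w^j$. By Gauss's lemma, $h_q$ lies in $\Z[w^{\pm1}]$ if and only if, for each $k\ge1$, it is regular at one primitive $k$-th root of unity.

Let $t_k$ be a topological generator of the kernel of $k\lambda$ in the compact torus. Then $\lambda(t_k)$ is a primitive $k$-th root of unity, and $X^{t_k}=Y^{t_k}$. Let $\mathfrak p_k\subset R(T)$ be the ideal of characters vanishing at $t_k$. The localization theorem \cite{Seg} gives $K_T(X)_{\mathfrak p_k}=K_T(Y)_{\mathfrak p_k}$. Hence $\xi$ lies in $K_{T/\ker\lambda}(Y)$ if and only if it lies in $K_T(X)_{\mathfrak p_k}$ for all $k$.
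\end{proof}

\begin{thm}\label{thm:K}
Let $X$ and $X'$ be smooth projective $T$-varieties with isolated fixed points. Suppose that a bijection of the fixed sets preserves the tangent weights and identifies $K_T(X)$ with $K_T(X')$. Then it identifies $MU_T^*(X)$ with $MU_T^*(X')$ and $H_2(X;\Q)$ with $H_2(X';\Q)$. Moreover, $\GW^{X,\beta}_{g,n}=\GW^{X',\beta}_{g,n}$ for all $g,n,\beta$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:HS} identifies the cobordism rings. They surject onto equivariant cohomology, since the classes of the cells form a basis of each. This gives condition (1) of Corollary~\ref{cor:compare}. By Lemmas~\ref{lem:KY} and~\ref{lem:HS}, the $T/\ker\lambda$-equivariant cobordism rings of $X^{\ker\lambda}$ and $(X')^{\ker\lambda}$ have the same restriction to $F$. The tangent weights agree, so a Thom system of $X$ is also one of $X'$. This gives condition~(2).
\end{proof}

\begin{rem}
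The hypothesis on $K$-theory is necessary for the conclusion, because $K_T(X)$ is spanned by the constant terms of $B(MU_T^*(X))$.
\end{rem}

\begin{rem}[Symmetric insertions]
Suppose that a subgroup $\Sigma\subset S_n$ permutes equal insertions. Theorems~\ref{thm:homotopy} and~\ref{thm:K} then also hold for the quotients of the moduli spaces by $\Sigma$, with their maps to $[\Mbar_{g,n}/\Sigma]$. In \eqref{eq:graphs} one only has to allow isomorphisms of graphs to permute the markings by $\Sigma$.
\end{rem}

\section{Applications and examples}\label{sec:app}

\subsection{GKM spaces}

\begin{thm}\label{thm:GKM}
The conclusions of Theorem~\ref{thm:K} hold for any two projective GKM spaces with the same GKM graph.
\end{thm}

\begin{proof}
The labels of the graph are the tangent weights. By \cite{VV,HHH}, $K_T(X)$ consists of the tuples $(f_p)$ in $R(T)$ such that $1-e^\alpha$ divides $f_p-f_q$ whenever $p$ and $q$ are joined by an edge of weight $\alpha$. So Theorem~\ref{thm:K} applies.
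\end{proof}

The labels need not be primitive or pairwise coprime. In the GKM case, \eqref{eq:graphs} is explicit. A nonempty space of chains consists of the $d$-fold cover of an edge from $p$ to $q$. If the edge has weight $\alpha$ at $p$, then $[\cC_e/T]$ is the classifying stack of the group $\{(t,\zeta):\alpha(t)=\zeta^d\}$. In the representation ring of this group, the Atiyah--Bott formula gives
\begin{equation}\label{eq:edge}
L_\pm=\zeta^{\pm1},\qquad R=\frac{T_pX}{1-\zeta^{-1}}+\frac{T_qX}{1-\zeta}.
\end{equation}
This character identity is the one by which \cite{HM} remove the connection.

\subsection{A family of chains}

Let $\C^\times$ act on $\PP^2$ with weights $0,1,2$, and let $\chi$ be the standard character. This action is not GKM. The chains from the source to the sink form the weighted projective line $\cC_{02}=\PP(1,2)$, as noted in \cite{FL}. The space $\cC_{01}$ is a point, and we may take $\theta_2=1$. After forgetting $T$, the recursion reads
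\[
[\cC_{02}]=-\Res(\mathrm{pt},z^{-1}+z^{-2})-\Res(\mathrm{pt},z^{-1}+z).
\]
The line bundle $z$ has degree $1/(jk)$ on $\Res(\mathrm{pt},z^j+z^k)$. So the recursion gives $\deg L_+=-\frac12$ and $\deg L_-=\frac12-1=-\frac12$. This agrees with $L_\pm=\cO(-1)$ on $\PP(1,2)$.

\subsection{Integer-valued and cobordism-valued invariants}

Bai and Xu \cite{BX} constructed a natural transformation from stably complex derived orbifold bordism to integral homology. Abouzaid and Bai \cite{AB} constructed one to complex bordism. Applying them to $\GW$ gives classes on the coarse space of $\Mbar_{g,n}$, or on a point in the unstable range.

\begin{cor}
Let $X$ be a smooth projective $T$-variety with isolated fixed points. The tangent weights and $K_T(X)\subset K_T(X^T)$ determine these integral homology and complex bordism classes, for all $g,n,\beta$ and all insertions in $MU^*(X)$. If $X$ is a GKM space, its graph determines them.
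\end{cor}

\begin{proof}
The classes of the cells show that $MU^*(X)=MU_T^*(X)\otimes_{MU_T^*}MU^*$. In particular, every insertion has an equivariant lift. Now forget the action in Theorems~\ref{thm:K} and~\ref{thm:GKM}.
\end{proof}

The bordism class of a moduli space can be nonzero when its virtual class vanishes.

\begin{example}
Let $X$ have isolated fixed points and dimension at least four. Then $\Mbar_{2,0}(X,0)=\Mbar_2\times X$ has negative virtual dimension. Consider the operation which replaces a chart by the orbifold of its points equipped with an automorphism of order five, and keeps the invariant part of $E$. It takes moves to moves.

The only stable curve of genus two with such an automorphism is $y^2=x^5+1$. Its automorphism group is $\Z/10$, and it has no holomorphic one-form invariant under $\Z/5$. So the operation produces four unobstructed copies of $X\times B(\Z/10)$, with total top Chern number $\frac25|X^T|$. Hence the non-equivariant bordism class of $\Mbar_{2,0}(X,0)$ has infinite order.
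\end{example}

\subsection{The Hamiltonian case}\label{sec:ham}

Proposition~\ref{prop:loc} uses no algebraic geometry. Let $X$ be a compact Hamiltonian GKM space. Suppose that its moduli space has a $T$-chart $\cK$ whose fixed chart, with its evaluation maps, decorations and the class $\tau_\cK^\mov$, is bordant to $\bigsqcup_\Gamma[\cM_\Gamma/\Aut\Gamma]$ with the classes $\nu_\Gamma^\mov$ given by \eqref{eq:normal} and \eqref{eq:edge}. Then \eqref{eq:graphs} holds for $\cK$, so its classes depend only on the graph and the restrictions $\gamma_i|_F$. We expect equivariant smoothings of the charts of \cite{Hir} to have this property, but we have not proved it.

\begin{question}
Do Theorems~\ref{thm:homotopy} and~\ref{thm:K} have analogues for all closed Hamiltonian $T$-manifolds?
\end{question}

\end{document}
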